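\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sph}{\mathbb S^2}

\title[The sharp liquid-drop threshold]{The sharp liquid-drop threshold in $\R^3$\\ for all Riesz exponents $0<s\le 21/20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the liquid-drop energy in $\R^3$ with repulsive kernel $|x-y|^{-s}$. For every $0<s\le21/20$ we prove that balls are the unique minimizers up to the two-ball mass and that no minimizer exists above it. We also determine the ground-state energy and the minimizing sequences at every mass. The sharp threshold was previously known for $s=1$ and for $s$ in unspecified neighborhoods of $0$ and $1$. For $s<1$ we compare with the Coulomb problem, using a weighted isoperimetric inequality for parallel sections that controls the distant pairs of points of a minimizer. For $s>1$ we prove a rearrangement inequality for the Riesz potential averaged against the Newtonian equilibrium measure.
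\end{abstract}

\maketitle

\section{Introduction}

For $0<s<3$ and $m>0$ let
\[
\cE_s(E)=P(E)+D_s(E),\qquad
D_s(E)=\frac12\int_E\int_E\frac{dx\,dy}{|x-y|^s},\qquad
e_s(m)=\inf_{|E|=m}\cE_s(E),
\]
where $E\subset\R^3$ and $P$ is the perimeter. Sets are identified up to null sets. Let $B$ be the unit ball, $\omega=4\pi/3$ its volume, and $B_m$ the centered ball of volume $m$. One has $\cE_s(B_m)\le2\cE_s(B_{m/2})$ if and only if $m\le m_*(s)$, where
\[
m_*(s)=\omega\left(\frac{4\pi(2^{1/3}-1)}{D_s(B)(1-2^{(s-3)/3})}\right)^{3/(4-s)},
\qquad D_s(B)=\frac{2^{6-s}\pi^2}{(3-s)(4-s)(6-s)}.
\]
It is conjectured that balls are the only minimizers for $m\le m_*(s)$, that there is no minimizer for $m>m_*(s)$, and that at every mass the optimal configuration consists of equal balls at infinite distance. See \cite{CP} for $s=1$ and \cite{FN,MPR} for general $s$.

\subsection*{Previous results}
Balls are the unique minimizers at small mass \cite{KM,BC,FFMMM}. Minimizers exist for all $m\le m_*(s)$ \cite{FN}. They do not exist at large mass if $s\le2$ \cite{KM,LO,FKN,FN}. In $\R^3$ the sharp threshold is known in three cases.
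\begin{itemize}
\item For sufficiently small $s$, it follows from Bonacini and Cristoferi \cite[Theorem 2.11]{BC} together with \cite{FN}.
\item For $s=1$, it is due to Chodosh and Gianocca \cite{CG}.
\item For $|s-1|<\varepsilon_0$, it is due to Gao and Zhang \cite{GZ}, who also classify minimizing sequences for $m\le\frac32m_*(s)$. Their $\varepsilon_0$ comes from a compactness argument and is not explicit.
\end{itemize}
To our knowledge, the sharp threshold in $\R^3$ was not known for any specified exponent other than $s=1$.

\subsection*{New results}
We prove the conjecture on an explicit interval that contains the whole range $0<s\le1$.

\begin{theorem}\label{thm:main}
Let $0<s\le21/20$.
\begin{enumerate}
\item[(a)] The infimum $e_s(m)$ is attained if and only if $m\le m_*(s)$. For these masses the minimizers are exactly the balls.
\item[(b)] For every $m>0$,
\[
e_s(m)=\min_{k\in\{1,2,\dots\}}k\,\cE_s(B_{m/k}).
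\]
For every minimizing sequence $(E_j)$ there are an optimal $k$ and points $z_j^1,\dots,z_j^k$ such that, along a subsequence,
\[
\Bigl|E_j\,\triangle\bigcup_{i=1}^k(B_{m/k}+z_j^i)\Bigr|\to0,
\qquad |z_j^i-z_j^l|\to\infty\quad(i\ne l).
\]
\item[(c)] Among sets with $0<|E|<\infty$, the quotient $P(E)^{3-s}D_s(E)/|E|^{4-s}$ is minimized exactly by balls.
\end{enumerate}
\end{theorem}

We do not settle the conjecture for $21/20<s<3$. For $s<2$ the proof still gives an explicit range of ball minimality.

\begin{theorem}\label{thm:partial}
Let $1<s<2$ and
\[
m_0(s)=\omega\left(\frac{2^{s-2}(2-s)(3-s)(4-s)}{\pi s}\right)^{3/(4-s)}.
\]
For $0<m\le\min\{m_0(s),m_*(s)\}$, the minimizers of $e_s(m)$ are exactly the balls.
\end{theorem}

For example, $m_0/m_*\approx0.71$ at $s=6/5$ and $m_0/m_*\approx0.27$ at $s=3/2$.

\subsection*{Method}
For $s<1$, Riesz rearrangement bounds the deficit of $D_s$ relative to the ball by the deficit of $D_1$, up to an error. The error comes from pairs of points whose distance exceeds the diameter of the ball. We bound it by a small explicit multiple of the isoperimetric deficit. The tools are the cutting argument of Frank, Killip and Nam \cite{FKN} and a new weighted isoperimetric inequality (Lemma~\ref{lem:weighted}). The latter is an anisotropic calibration in the spirit of the Knothe--Gromov proof of the isoperimetric inequality, averaged over all directions. A nonspherical minimizer would then contradict the Coulomb theorem of \cite{CG}.

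For $s>1$ we follow \cite{CG} and integrate the Euler--Lagrange equation against the equilibrium measure. Their exact evaluation of the potential term is special to $s=1$. We replace it by a rearrangement inequality that is an equality for balls (Lemma~\ref{lem:equilibrium}).

\section{Preliminaries}

\subsection{Normalization}
Write a set of volume $m=\omega R^3$ as $R\Omega$ with $|\Omega|=\omega$. Let $X,Y$ be independent uniform random points of $\Omega$, and put
\[
\rho=\tfrac12|X-Y|,\qquad p=\frac{P(\Omega)}{4\pi},\qquad \delta=p-1 .
\]
By the isoperimetric inequality $\delta\ge0$, with equality only for balls. We write $\EE$ for expectation, and $\EE_B$ when $\Omega=B$. For the ball, $\rho\le1$ has density $12\rho^2(2-3\rho+\rho^3)$, so
\[
b_s:=\EE_B\rho^{-s}=\frac{72}{(3-s)(4-s)(6-s)}\qquad(-\infty<s<3).
\]
In particular $\EE_B\rho=18/35$. With $\gamma=R^{4-s}$ and $\alpha=2^{-s}\omega\gamma/6$,
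\begin{equation}\label{eq:normal}
\cE_s(R\Omega)=R^2\bigl(P(\Omega)+\gamma D_s(\Omega)\bigr)
=4\pi R^2\bigl(p+\alpha\,\EE\rho^{-s}\bigr).
\end{equation}
We call $\Omega$ a \emph{normalized minimizer} if $R\Omega$ attains $e_s(m)$. Set
\[
\Delta_s=b_s-\EE\rho^{-s},\qquad q_k=k^{1/3}-1,\qquad
g_k(s)=b_s\bigl(1-k^{-(3-s)/3}\bigr).
\]
The problem is to minimize $\delta-\alpha\Delta_s$. For $k$ equal balls with diverging mutual distances, $(\delta,\Delta_s)$ tends to $(q_k,g_k(s))$. Hence a normalized minimizer satisfies
\begin{equation}\label{eq:compare}
\Delta_s\ge g_k(s)+\frac{\delta-q_k}{\alpha}\qquad\text{for all }k\ge1 .
\end{equation}
The mass $m_*(s)$ corresponds to $\alpha_*=q_2/g_2(s)$.

\subsection{Results used}
Besides the classical isoperimetric and isocapacitary inequalities \cite{PS}, we use the following.

\smallskip\noindent
\textbf{(R1)} \cite[Theorem 3.7]{LL}. Let $f,g\ge0$ vanish at infinity, let $f^*,g^*$ be their symmetric decreasing rearrangements, and let $J\ge0$ be radially nonincreasing. Then $\int f\,(J*g)\le\int f^*(J*g^*)$. In particular, if $\varphi$ is nondecreasing on $(0,1]$, then
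\begin{equation}\label{eq:riesz}
\EE\,\varphi(\min\{\rho,1\})\ge\EE_B\,\varphi(\rho).
\end{equation}

\smallskip\noindent
\textbf{(R2)} \cite[Theorem 1]{FN}. For $0<s<3$ and $m\le m_*(s)$, the infimum $e_s(m)$ is attained.

\smallskip\noindent
\textbf{(R3)} \cite[Theorem 2.7]{BC}. For $0<s<2$, a normalized minimizer is a bounded connected open set with $C^3$ boundary. It satisfies
\begin{equation}\label{eq:EL}
H+\gamma v_\Omega=\lambda\ \text{ on }\partial\Omega,\qquad
v_\Omega(x)=\int_\Omega|x-y|^{-s}dy,
\end{equation}
where $\lambda$ is a constant and $H$ is the sum of the principal curvatures.

\smallskip\noindent
\textbf{(R4)} \cite[Lemmas 5.1 and 5.2]{GZ}; see also \cite{KMN}. Let $0<s<3$. The function $e_s$ is countably subadditive. For a minimizing sequence $(E_j)$ of mass $m$ there are a subsequence, at most countably many sets $F^i$ of volumes $m_i>0$, and mutually diverging translations $z_j^i$, with the following properties. Each $F^i$ attains $e_s(m_i)$, $\sum_i m_i=m$, and $\sum_i e_s(m_i)=e_s(m)$. If the family is finite, then $|E_j\triangle\bigcup_i(F^i+z_j^i)|\to0$.

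\smallskip\noindent
\textbf{(R5)} \cite[Theorem 1.1]{CG}. Theorem~\ref{thm:main}(a) holds for $s=1$.

\smallskip\noindent
\textbf{(R6)} \cite[Lemma 2.1 and the proof of Proposition 2.4]{CG}, building on \cite{AM}. Let $\Omega$ be a bounded connected open set with $C^3$ boundary. Let $K$ be the complement of the unbounded component of $\R^3\setminus\overline\Omega$, so that $\partial K\subset\partial\Omega$. Let $u$ be the capacitary potential of $K$: it equals $1$ on $K$, is harmonic outside $K$, and tends to $0$ at infinity. Let $C=\frac1{4\pi}\int_{\partial K}|\nabla u|$ be the capacity, with the gradient taken from outside. Then
\begin{equation}\label{eq:CG}
\frac1{4\pi}\int_{\partial K}H|\nabla u|
\ge\frac1\pi\int_{\partial K}|\nabla u|^2-2
\ge\max\Bigl\{2,\ \frac{16\pi C^2}{P(\Omega)}-2\Bigr\}.
\end{equation}
These two inequalities are purely geometric. Their proofs in \cite{CG} do not use an Euler--Lagrange equation.

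\subsection{A reduction}
The next lemma uses arguments from \cite{FN,GZ}.

\begin{lemma}\label{lem:reduction}
Fix $s\in(0,3)$. If every minimizer of mass $m\ge m_*(s)$ is a ball, then statements {\rm(a)--(c)} of Theorem~\ref{thm:main} hold for this $s$.
\end{lemma}

\begin{proof}
(a) For $m>m_*(s)$, two distant balls have less energy than one, so there is no minimizer. By (R2), the ball is a minimizer at $m_*(s)$. Thus $\delta\ge\alpha_*\Delta_s$ for every set of volume $\omega$. For $\alpha<\alpha_*$ this gives $\delta-\alpha\Delta_s\ge(1-\alpha/\alpha_*)\delta$, which is positive unless the set is a ball.

(b) By (a), the sets $F^i$ in (R4) are balls. Suppose two of the masses satisfy $m_1<m_2$, and let $v=m_1+m_2$. By subadditivity, $t_0=m_1/v<1/2$ minimizes on $(0,1)$ the function
\[
\phi(t)=\cE_s(B_{tv})+\cE_s(B_{(1-t)v})
=\sum_{a\in\{2/3,\,2-s/3\}}c_a\bigl(t^a+(1-t)^a\bigr),\qquad c_a>0 .
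\]
The derivative of $t(1-t)\phi''(t)$ is
\[
\sum_a c_a\,a(a-1)\Bigl((a-1)\bigl[t^{a-2}-(1-t)^{a-2}\bigr]-a\bigl[t^{a-1}-(1-t)^{a-1}\bigr]\Bigr).
\]
Each summand is positive on $(0,1/2)$, because $a\in(0,1)\cup(1,2)$. Since $\phi''(t_0)\ge0$, we get $\phi''>0$ on $(t_0,1/2)$. This contradicts $\phi'(t_0)=\phi'(1/2)=0$. So all the masses are equal, their number $k$ is finite, and $e_s(m)=k\cE_s(B_{m/k})$. Subadditivity shows that this $k$ is optimal, and (R4) gives the convergence.

(c) Let $|\Omega|=\omega$ and $p<\infty$. By (b), for every $\alpha>0$,
\[
p+\alpha\,\EE\rho^{-s}\ge\min_k\bigl(k^{1/3}+\alpha b_sk^{-(3-s)/3}\bigr)
\ge\min_{t>0}\bigl(t+\alpha b_st^{s-3}\bigr).
\]
For $\alpha=p^{4-s}/((3-s)b_s)$ the last minimum is attained at $t=p$. Hence $p^{3-s}\EE\rho^{-s}\ge b_s$, which is the claimed inequality. If equality holds, $\Omega$ is a normalized minimizer and therefore a ball.
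\end{proof}

In particular, by (R5), all of Theorem~\ref{thm:main} holds for $s=1$.

\section{Parallel sections}\label{sec:sections}

In this section $\Omega$ is a bounded connected open set with $C^1$ boundary, outer normal $\nu$, and volume $\omega$. Let $de$ be the uniform probability measure on $\Sph$. For $e\in\Sph$ let
\[
f(t)=\omega^{-1}\cH^2(\Omega\cap\{x\cdot e=t\}),\qquad F(t)=\int_{-\infty}^tf .
\]
We suppress the dependence on $e$. The function $f$ is bounded, and $\{f>0\}$ is an open interval. The event $S_t=\{Y\cdot e<t<X\cdot e\}$ has probability $F(t)(1-F(t))$. Since $\int_{\Sph}(z\cdot e)_+\,de=|z|/4$, for Borel $\varphi\ge0$ we have
\begin{equation}\label{eq:crofton}
\EE[\rho\,\varphi(\rho)]=2\int_{\Sph}\int_\R\EE[\varphi(\rho)\mathbf 1_{S_t}]\,dt\,de .
\end{equation}
The coarea formula on $\partial\Omega$ and the planar isoperimetric inequality give
\begin{equation}\label{eq:planar}
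\int_{\partial\Omega}\varphi(x\cdot e)\sqrt{1-(\nu\cdot e)^2}\,d\cH^2
\ge\int_\R\varphi\sqrt{4\pi\omega f}\,dt
=\frac{4\pi}{\sqrt3}\int_\R\varphi\sqrt f\,dt .
\end{equation}

\begin{lemma}\label{lem:cut}
Let $0<s<2$ and let $\Omega$ be a normalized minimizer. For every $e$ and almost every $t$,
\begin{equation}\label{eq:cut}
3\alpha\,\EE[\rho^{-s}\mathbf 1_{S_t}]\le f(t).
\end{equation}
Moreover,
\begin{equation}\label{eq:moments}
\EE\rho^{1-s}\le\frac2{3\alpha},\qquad
\EE\rho^{1-s/2}\le\frac{\pi p}{4\sqrt\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:cut} and the first bound in \eqref{eq:moments} come from \cite{FKN,FN}. Cut $\Omega$ along $\{x\cdot e=t\}$ and send one piece to infinity. For almost every $t$ the perimeter increases by $2\omega f(t)$. The term $\gamma D_s$ decreases by $\gamma\omega^22^{-s}\EE[\rho^{-s}\mathbf 1_{S_t}]$. Minimality gives \eqref{eq:cut}, and \eqref{eq:crofton} then gives the first bound.

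For the second bound, average \eqref{eq:planar} with $\varphi=1$ over $e$. Since $\int_{\Sph}\sqrt{1-(\nu\cdot e)^2}\,de=\pi/4$, we get
\[
\int_{\Sph}\int_\R\sqrt f\,dt\,de\le\frac{\sqrt3\,\pi p}4 .
\]
By Cauchy--Schwarz, \eqref{eq:cut} and $F(1-F)\le1/4$, we have $\EE[\rho^{-s/2}\mathbf 1_{S_t}]\le\frac12\sqrt{f/(3\alpha)}$. Insert this in \eqref{eq:crofton}.
\end{proof}

We now compare the sections of $\Omega$ with those of the ball. For $\tau\in[-1,1]$ let
\[
f_0(\tau)=\tfrac34(1-\tau^2),\qquad F_0(\tau)=\tfrac14(2+3\tau-\tau^3).
\]
Define $\tau(t)=F_0^{-1}(F(t))$, and on $\{f>0\}$ put
\[
\xi=\sqrt{f_0(\tau)/f},\qquad w=(1-\tau^2)(1-\tau^2/4)\in[0,1].
\]
The function $\tau$ is continuous and nondecreasing on $\R$. It is locally Lipschitz on $\{f>0\}$, with $\tau'=\xi^{-2}$ almost everywhere, and constant on either side of this interval. So it is absolutely continuous. A direct computation gives
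\begin{equation}\label{eq:F1F}
F(1-F)=\tfrac1{16}(1-\tau^2)^2(4-\tau^2)=\tfrac13\,w\,\xi^2f .
\end{equation}
Write $\langle g\rangle=\int_{\Sph}\int_{\{f>0\}}g\,f\,dt\,de$. Under $f\,dt$ the variable $\tau$ has density $f_0$. Hence
\begin{equation}\label{eq:taumoments}
\langle\tau^2\rangle=\tfrac15,\qquad\langle\tau^4\rangle=\tfrac3{35},\qquad\langle w\rangle=\tfrac{27}{35}.
\end{equation}
Finally, let
\[
W(\xi)=2\xi+\xi^{-2}-3=\frac{(\xi-1)^2(2\xi+1)}{\xi^2}\ge0 .
\]

The next lemma bounds by $\delta$ not only $W(\xi)$, but also a term of first order in $\xi-1$. This is possible because we average over $e$.

\begin{lemma}[Weighted isoperimetric inequality]\label{lem:weighted}
For every $\Omega$ as above,
\[
\bigl\langle 14\,W(\xi)+4w(1-\xi^{-2})\bigr\rangle\le42\,\delta .
\]
\end{lemma}

\begin{proof}
On $[-1,1]$ define
\begin{gather*}
\Theta(\tau)=14-2\tau^2+\tfrac1{12}\tau^4,\qquad
R_1=\Theta-\tau\Theta'=14+2\tau^2-\tfrac14\tau^4\ge14,\\
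R_2=R_1+(1-\tau^2)\Theta''=R_1-4w>0,\\
a(\tau)=R_1\sqrt{1-\tau^2},\qquad c(\tau)=\tau\Theta+(1-\tau^2)\Theta'.
\end{gather*}
Then $c'=R_2$ and $a'=-\tau R_2/\sqrt{1-\tau^2}$. We claim that
\begin{equation}\label{eq:calib}
a(\tau)\sqrt{1-z^2}+c(\tau)z\le\Theta(z)\qquad(\tau,z\in[-1,1]).
\end{equation}
Equality holds at $\tau=z$. The $\tau$-derivative of the left side is
\[
R_2\Bigl(z-\tau\frac{\sqrt{1-z^2}}{\sqrt{1-\tau^2}}\Bigr),
\]
which has the sign of $z-\tau$. This proves \eqref{eq:calib}.

Apply \eqref{eq:calib} with $\tau=\tau(x\cdot e)$ and $z=\nu(x)\cdot e$, and integrate over $\partial\Omega$. By \eqref{eq:planar},
\[
\int_{\partial\Omega}a(\tau)\sqrt{1-(\nu\cdot e)^2}
\ge\frac{8\pi}3\int R_1\sqrt{f_0(\tau)f}\,dt=2\omega\int R_1\,\xi f\,dt .
\]
By the divergence theorem,
\[
\int_{\partial\Omega}c(\tau)\,\nu\cdot e=\omega\int R_2\,\xi^{-2}f\,dt .
\]
To justify this, mollify the absolutely continuous function $c\circ\tau$ and use that $f$ is bounded.

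Now average over $e$. For fixed $\nu$, the variable $\nu\cdot e$ is uniform on $[-1,1]$. So the average of $\int_{\partial\Omega}\Theta(\nu\cdot e)$ is $\bar\Theta P(\Omega)=3\omega\bar\Theta p$, where $\bar\Theta=\int_0^1\Theta=267/20$. Therefore
\[
\langle2R_1\xi+R_2\xi^{-2}\rangle\le3\bar\Theta p .
\]
By \eqref{eq:taumoments}, $\langle2R_1+R_2\rangle=\langle3R_1-4w\rangle=801/20=3\bar\Theta$. Subtracting, and using $R_2=R_1-4w$, we obtain
\[
\langle R_1W(\xi)+4w(1-\xi^{-2})\rangle\le3\bar\Theta\,\delta .
\]
Since $R_1\ge14\ge\bar\Theta$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $0<s\le1$, and let $\Omega$ be a normalized minimizer with $7^s/\alpha\le25$. Then
\[
\EE\min\{\rho,7\}\le\tfrac{18}{35}+7\delta .
\]
\end{proposition}

\begin{proof}
Since $s\le1$, we have $\min\{1,7/\rho\}\le\min\{1,7^s\rho^{-s}\}$. By \eqref{eq:cut} and \eqref{eq:F1F},
\[
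\EE[\min\{1,7/\rho\}\mathbf 1_{S_t}]
\le\min\Bigl\{F(1-F),\frac{7^sf}{3\alpha}\Bigr\}\le\frac f3\min\{w\xi^2,25\}.
\]
Thus \eqref{eq:crofton} gives
\begin{equation}\label{eq:trunc}
\EE\min\{\rho,7\}\le\tfrac23\bigl\langle\min\{w\xi^2,25\}\bigr\rangle .
\end{equation}
We claim that for $w\in[0,1]$ and $\xi>0$,
\begin{equation}\label{eq:pointwise}
\min\{w\xi^2,25\}-w(2-\xi^{-2})\le\tfrac72W(\xi).
\end{equation}
If $\xi\le5$, the left side equals $w(\xi-\xi^{-1})^2$. If $\xi\ge5$, it is largest, as a function of $w$, at $w=25/\xi^2$. In both cases it is at most
\[
\min\{1,25\xi^{-2}\}(\xi-\xi^{-1})^2
=\min\{1,25\xi^{-2}\}\,\frac{(\xi+1)^2}{2\xi+1}\,W(\xi).
\]
The coefficient of $W$ increases on $(0,5]$ and decreases on $[5,\infty)$. Its maximum is $36/11<7/2$, which proves \eqref{eq:pointwise}.

By \eqref{eq:pointwise}, \eqref{eq:taumoments} and Lemma~\ref{lem:weighted},
\[
\bigl\langle\min\{w\xi^2,25\}\bigr\rangle
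\le\langle w\rangle+\bigl\langle w(1-\xi^{-2})+\tfrac72W(\xi)\bigr\rangle
\le\tfrac{27}{35}+\tfrac{21}2\delta .
\]
Insert this in \eqref{eq:trunc}.
\end{proof}

\section{Exponents $0<s<1$}

Define
\[
G(r)=0\quad(0<r\le1),\qquad G(r)=1-\frac{1+\log r}{r}\quad(r\ge1).
\]

\begin{lemma}[Comparison with the Coulomb deficit]\label{lem:transfer}
For $0<s<1$ and every set of volume $\omega$,
\[
\Delta_s\le s\Delta_1+(1-s)\,\EE G(\rho).
\]
\end{lemma}

\begin{proof}
The function $\varphi(r)=r^{-s}-s/r$ is increasing on $(0,1]$, and $\varphi(1)=1-s$. For $r\ge1$, the inequality $r^{1-s}\ge1+(1-s)\log r$ gives $\varphi(r)\ge\varphi(1)-(1-s)G(r)$. Hence
\[
\varphi(\rho)\ge\varphi(\min\{\rho,1\})-(1-s)G(\rho).
\]
Taking expectations and using \eqref{eq:riesz}, we get
$\EE\rho^{-s}-s\,\EE\rho^{-1}\ge b_s-sb_1-(1-s)\EE G(\rho)$.
\end{proof}

\begin{lemma}\label{lem:G}
For $r\ge1$ we have $G(r)\le\min\{1,(r-1)/6\}$ and $G(r)\le\frac29\sqrt r$.
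\end{lemma}

\begin{proof}
Clearly $G\le1$. Let
\[
h_1(r)=r\Bigl(\frac{r-1}6-G(r)\Bigr)=\log r-(r-1)+\frac{r(r-1)}6 .
\]
Then $h_1'(r)=(2r-3)(r-2)/(6r)$. Since $h_1(1)=0$ and $h_1(2)=\log2-\frac23>0$, we have $h_1\ge0$ on $[1,\infty)$.

Next let $h_2(r)=r(\frac29\sqrt r-G(r))=\frac29r^{3/2}-r+1+\log r$. It is positive at $r=1$ and tends to infinity, so it suffices to check its critical points. The function $rh_2'(r)=\frac13r^{3/2}-r+1$ is increasing for $r\ge4$ and positive at $r=13/2$. So every critical point in $[1,\infty)$ lies in $[1,13/2]$. At such a point, $h_2(r)=\log r-(r-1)/3$. This concave expression is nonnegative on $[1,13/2]$, since it vanishes at $1$ and $\log(13/2)>1.87>11/6$.
\end{proof}

We record some properties of $g_k$. For $k\ge2$,
\[
g_k(s)=\frac{72}{(4-s)(6-s)}\int_0^{(\log k)/3}e^{-(3-s)t}\,dt
\]
is a product of log-convex functions of $s$, so it is log-convex. Its tangent line at $s=1$ gives
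\begin{equation}\label{eq:tangent}
g_k(s)\ge s\,g_k(1)+(1-s)N_k,
\end{equation}
where
\[
N_k=g_k(1)-g_k'(1)=\tfrac45k^{-2/3}\log k-\tfrac2{25}\bigl(1-k^{-2/3}\bigr).
\]
This also holds for $k=1$, where $g_1=N_1=q_1=0$. Put
\[
\sigma_k=\frac{g_{k+1}(1)-g_k(1)}{q_{k+1}-q_k}
=\frac{12}5\,\frac{k^{-2/3}-(k+1)^{-2/3}}{(k+1)^{1/3}-k^{1/3}} .
\]
The values we need are
\[
\begin{array}{c|ccc}
k&q_k&N_k&\sigma_k\\\hline
2&0.2599\ldots&0.3197\ldots&1.964\ldots\\
3&0.4422\ldots&0.3809\ldots&1.387\ldots
\end{array}
\]
Consequently,
\begin{equation}\label{eq:numbers}
N_2>\tfrac76q_2,\qquad N_k>\tfrac14(1+q_k)\ \ (k=2,3),\qquad\sigma_2<2,\qquad\sigma_3<\tfrac32 .
\end{equation}

\begin{proposition}\label{prop:below}
For $0<s<1$, every minimizer of mass $m\ge m_*(s)$ is a ball.
\end{proposition}

\begin{proof}
Let $\Omega$ be the normalized minimizer and suppose that $\delta>0$. We derive incompatible bounds on $\mathcal T:=\EE G(\rho)$.

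\emph{Upper bounds.} The function $7^sg_2(s)$ is convex, so on $[0,1]$ it is at most $\max\{g_2(0),7g_2(1)\}<6.22$. Since $\alpha\ge q_2/g_2(s)$, we get $7^s/\alpha<6.22/q_2<25$. So Proposition~\ref{prop:distance} applies. By Lemma~\ref{lem:G},
\[
6G(\rho)\le\min\{\rho,7\}-\min\{\rho,1\},
\]
and $\EE\min\{\rho,1\}\ge18/35$ by \eqref{eq:riesz}. Hence
\begin{equation}\label{eq:T1}
\mathcal T\le\tfrac76\delta .
\end{equation}
Since $G$ vanishes on $(0,1]$, Lemma~\ref{lem:G} also gives $G(\rho)\le\frac29\rho^{1-s/2}$. By \eqref{eq:moments},
\begin{equation}\label{eq:T2}
\mathcal T\le\frac{\pi\sqrt2}{18}\,p<\frac{1+\delta}4\qquad\text{if }\alpha\ge\tfrac12 .
\end{equation}

\emph{Lower bounds.} Theorem~\ref{thm:main}(b) for the exponent $1$, applied to all dilates of $\Omega$, gives
\[
\delta-\alpha'\Delta_1\ge\min_j\bigl(q_j-\alpha'g_j(1)\bigr)\qquad\text{for every }\alpha'>0 .
\]
The points $(q_j,g_j(1))$ lie on the graph of the concave function $q\mapsto\frac{12}5(1-(1+q)^{-2})$. So for $\alpha'=1/\sigma_k$ the minimum is attained at $j=k$, and
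\begin{equation}\label{eq:coulomb}
\Delta_1\le g_k(1)+\sigma_k(\delta-q_k)\qquad\text{for all }k\ge1 .
\end{equation}
Lemma~\ref{lem:transfer}, \eqref{eq:compare}, \eqref{eq:coulomb} and \eqref{eq:tangent} now yield
\begin{equation}\label{eq:L1}
\mathcal T\ge N_k+\frac{\alpha^{-1}-s\sigma_k}{1-s}\,(\delta-q_k).
\end{equation}
Suppose that $\delta=(1-t)q_k+tq_{k+1}$ with $t\in[0,1]$. The corresponding convex combination of \eqref{eq:compare} gives $\Delta_s\ge(1-t)g_k(s)+tg_{k+1}(s)$. Also, \eqref{eq:coulomb} reads $\Delta_1\le(1-t)g_k(1)+tg_{k+1}(1)$. So Lemma~\ref{lem:transfer} and \eqref{eq:tangent} give
\begin{equation}\label{eq:L2}
\mathcal T\ge(1-t)N_k+tN_{k+1}.
\end{equation}

We distinguish four cases, using \eqref{eq:numbers} in each.

\emph{Case 1: $0<\delta\le q_2$.} By \eqref{eq:L2} with $k=1$, $\mathcal T\ge N_2\delta/q_2>\frac76\delta$. This contradicts \eqref{eq:T1}.

\emph{Case 2: $\delta\ge q_2$ and $\alpha\le\frac12$.} Here $\alpha^{-1}-s\sigma_2\ge2(1-s)$. By \eqref{eq:L1}, $\mathcal T\ge N_2+2(\delta-q_2)>\frac76\delta$. This contradicts \eqref{eq:T1}.

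\emph{Case 3: $q_2\le\delta\le q_3$ and $\alpha\ge\frac12$.} By \eqref{eq:L2} with $k=2$, $\mathcal T>\frac14(1+\delta)$. This contradicts \eqref{eq:T2}.

\emph{Case 4: $\delta\ge q_3$ and $\alpha\ge\frac12$.} The function $t\mapsto b_t$ is convex, with value $1$ and derivative $3/4$ at $t=0$. By \eqref{eq:moments} and \eqref{eq:riesz},
\[
\alpha^{-1}\ge\tfrac32\EE\rho^{1-s}\ge\tfrac32b_{s-1}
\ge\tfrac32\bigl(1-\tfrac34(1-s)\bigr)=\tfrac32s+\tfrac38(1-s).
\]
By \eqref{eq:L1}, $\mathcal T\ge N_3+\frac38(\delta-q_3)>\frac14(1+\delta)$. This contradicts \eqref{eq:T2}.

Hence $\delta=0$, and $\Omega$ is a ball.
\end{proof}

\section{Exponents $s>1$}

Throughout this section $1<s<2$ and
\[
\theta=\frac{s(3-s)}{2(2-s)}>1 .
\]
We write $v_B(r)$ for the value of $\int_B|x-y|^{-s}dy$ at $|x|=r$.

\begin{lemma}\label{lem:equilibrium}
Let $\Omega,K,u,C$ be as in {\rm(R6)}, with $|\Omega|=\omega$. Let $\mu$ be the probability measure $(4\pi C)^{-1}|\nabla u|\,d\cH^2$ on $\partial K$. Then $C\ge1$ and
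\[
\int v_\Omega\,d\mu\ \ge\ v_B(C)\ \ge\ v_B(1)\,C^{-\theta}.
\]
\end{lemma}

\begin{proof}
Let $0<t\le1$. By the coarea formula, $\min\{1,u/t\}$ has Dirichlet integral $4\pi C/t$. So $\{u\ge t\}$ has capacity at most $C/t$, and the isocapacitary inequality gives $|\{u\ge t\}|\le\omega(C/t)^3$. Therefore $C\ge1$ and
\[
u^*\le u_0:=\min\{1,C/|x|\}.
\]
Let $\mu_0$ be the uniform probability measure on $\{|x|=C\}$. The measures $\mu$ and $\mu_0$ are equilibrium measures, so on all of $\R^3$
\[
u=C\,|\cdot|^{-1}*\mu,\qquad u_0=C\,|\cdot|^{-1}*\mu_0 .
\]

For $\kappa>0$ let $V_\kappa(z)=e^{-\kappa|z|}/|z|$ and $J_\kappa=\kappa^2V_\kappa/(4\pi)$. Taking Fourier transforms gives the resolvent identity $V_\kappa=|\cdot|^{-1}-J_\kappa*|\cdot|^{-1}$. The kernel $J_\kappa$ is radially decreasing, $u=1$ on $\Omega$, and $u_0=1$ on $B$. By (R1),
\[
C\int_\Omega V_\kappa*\mu=\omega-\int_\Omega J_\kappa*u
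\ \ge\ \omega-\int_BJ_\kappa*u_0=C\int_BV_\kappa*\mu_0 .
\]
Since $s>1$,
\[
|z|^{-s}=\frac1{\Gamma(s-1)}\int_0^\infty\kappa^{s-2}V_\kappa(z)\,d\kappa .
\]
Integrating in $\kappa$ and using Tonelli's theorem, we get $\int v_\Omega\,d\mu\ge v_B(C)$.

For the second inequality, let $|x|=r>t$. The mean of $|x-y|^{-s}$ over $\{|y|=t\}$ is
\[
\frac{(r+t)^{2-s}-(r-t)^{2-s}}{2(2-s)rt}
=\frac1{2-s}\sum_{j\ge0}\binom{2-s}{2j+1}t^{2j}r^{-s-2j}.
\]
All the coefficients are positive, because $0<2-s<1$. So for $r>1$, $v_B(r)$ is a sum of powers of $r$ with positive coefficients. Hence $\log v_B$ is a convex function of $\log r$ there. Also, $v_B$ is $C^1$ because $s<2$. In polar coordinates about a point of $\partial B$,
\begin{align*}
v_B(1)&=2\pi\int_0^1\frac{(2z)^{3-s}}{3-s}\,dz=\frac{2^{4-s}\pi}{(3-s)(4-s)},\\
-v_B'(1)&=2\pi s\int_0^1z\,\frac{(2z)^{2-s}}{2-s}\,dz=\frac{2^{3-s}\pi s}{(2-s)(4-s)}=\theta\,v_B(1).
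\end{align*}
The tangent line at $\log r=0$ gives $v_B(r)\ge v_B(1)r^{-\theta}$ for $r\ge1$.
\end{proof}

Let now $\Omega$ be a normalized minimizer, and set
\[
\beta=\gamma\,v_B(1)=(6-s)b_s\,\alpha=\frac{72\,\alpha}{(3-s)(4-s)} .
\]
Integrate \eqref{eq:EL} against $\mu$. By \eqref{eq:CG} and Lemma~\ref{lem:equilibrium},
\[
\lambda\ge\max\Bigl\{\frac2C,\ \frac{4C}p-\frac2C\Bigr\}+\beta C^{-\theta}.
\]
Integrating \eqref{eq:EL} against $x\cdot\nu$ on $\partial\Omega$ gives the scaling identity $3\omega\lambda=2P(\Omega)+(6-s)\gamma D_s(\Omega)$. Equivalently,
\[
\lambda=2+2\delta+\beta-(6-s)\alpha\Delta_s .
\]
Combining these two formulas with \eqref{eq:compare}, we obtain
\begin{equation}\label{eq:LU}
L(\beta)\le U_k(\beta)\qquad\text{for all }k\ge1,
\end{equation}
where
\begin{align*}
L(t)&=\max\Bigl\{\frac2C,\ \frac{4C}p-\frac2C\Bigr\}+t\,C^{-\theta}+(4-s)\delta,\\
U_k(t)&=2+(6-s)q_k+t\,k^{-(3-s)/3}.
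\end{align*}
Here $p,\delta,C$ are those of the fixed set $\Omega$, so $L$ and $U_k$ are affine in $t$. Note that $U_1(t)=2+t$.

\begin{lemma}\label{lem:small}
If $0\le t\le4(2-s)/s$, then $L(t)\ge2+t$. The inequality is strict if $\delta>0$.
\end{lemma}

\begin{proof}
The hypothesis says $t\theta\le2(3-s)$. Consider, for $c\ge1$, the function
\[
c\mapsto\max\{2/c,\ 4c/p-2/c\}+tc^{-\theta}.
\]
It decreases on $[1,\sqrt p]$. For $c>\sqrt p$ its derivative is
\[
c^{-2}\bigl(4c^2/p+2-t\theta c^{1-\theta}\bigr)\ge c^{-2}(6-t\theta)>0 .
\]
So its minimum is at $c=\sqrt p$. By convexity of negative powers,
\[
L(t)\ge2p^{-1/2}+tp^{-\theta/2}+(4-s)\delta
\ge2+t+\Bigl(3-s-\frac{t\theta}2\Bigr)\delta\ge2+t .
\]
The middle inequality is strict if $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
A minimizer exists by (R2). The condition $m\le m_0(s)$ is equivalent to $\beta\le4(2-s)/s$. Lemma~\ref{lem:small} and \eqref{eq:LU} with $k=1$ force $\delta=0$.
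\end{proof}

\begin{proposition}\label{prop:above}
For $1<s\le21/20$, every minimizer is a ball.
\end{proposition}

\begin{proof}
In this range of $s$,
\[
\frac{4(2-s)}s\ge\frac{76}{21}>3.6,\qquad\theta<1.1,\qquad b_s<2.6,\qquad\beta<12.6\,\alpha .
\]
Since $q_2<0.26$ and $2^{-13/20}<0.638$, we also have
\begin{equation}\label{eq:U2}
U_2(t)<3.3+0.638\,t\qquad(t\ge0).
\end{equation}
If $\beta\le3.6$, then Lemma~\ref{lem:small} and \eqref{eq:LU} with $k=1$ give $\delta=0$. It remains to exclude $\beta>3.6$.

\emph{The range $3.6\le\beta\le10$.} By Lemma~\ref{lem:small} and \eqref{eq:U2},
\[
L(3.6)\ge5.6>5.5968>U_2(3.6).
\]
To estimate $L(10)$, put $y=\sqrt C\ge1$. Since $C^{-0.1}\ge1-0.1\log C$ and $\log C\le2(y-1)$,
\[
10\,C^{-\theta}-\frac2C\ge\frac{8-\log C}C\ge\frac{10}{y^2}-\frac2y\ge\frac9{y^2}-1 .
\]
Moreover,
\[
\frac{4C}p+(4-s)\delta\ge\frac{4y^2}p+2.95\,p-2.95\ge6.8\,y-2.95 .
\]
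By the arithmetic--geometric mean inequality, $6.8y+9y^{-2}\ge3(3.4^2\cdot9)^{1/3}>14$. Hence
\[
L(10)>10.05>9.68>U_2(10).
\]
The affine function $L-U_2$ is therefore positive on $[3.6,10]$. This contradicts \eqref{eq:LU}.

\emph{The range $\beta>10$.} Here $\alpha>0.79$. Comparison with one ball gives $p\le1+\alpha b_s\le4\alpha$. By \eqref{eq:moments}, $\EE\rho^{1-s/2}\le\pi\sqrt\alpha$. Let $\eta=(s-1)/(1-s/2)$, so that $0<\eta\le2/19<1/8$. By Jensen's inequality and $\pi\sqrt\alpha>1$,
\[
\EE\rho^{1-s}\ge\bigl(\EE\rho^{1-s/2}\bigr)^{-\eta}\ge(\pi\sqrt\alpha)^{-1/8}.
\]
The first bound in \eqref{eq:moments} now gives
\[
\frac23\ge\frac{\alpha^{15/16}}{\pi^{1/8}}>\frac{0.79}{1.16}>0.68,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of Lemma~\ref{lem:reduction} holds for $0<s<1$ by Proposition~\ref{prop:below}, for $s=1$ by (R5), and for $1<s\le21/20$ by Proposition~\ref{prop:above}.
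\end{proof}

\end{document}
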